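\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\qb}{\mathbf{q}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title[Reflexive polytopes and perfect graphs via colorings]{Reflexive polytopes and perfect graphs:\\ a proof by colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C17, 52B20}
\keywords{reflexive polytope, integer decomposition property, perfect graph, Hansen polytope, Ehrhart $\delta$-polynomial}

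\begin{abstract}
Hibi and Tsuchiya attached to each pair of graphs a lattice polytope generalizing the Hansen polytope. They showed that it has the integer decomposition property exactly when both graphs are perfect, and that it is then reflexive. Their proof uses Gr\"obner bases in one direction and the strong perfect graph theorem in the other. We give a short proof of both directions from the definition of a perfect graph. The same arguments yield the companion theorem of Ohsugi and Hibi and the formula for the Ehrhart $\delta$-polynomials.
\end{abstract}

\maketitle

\section*{Background}
Perfect graphs can be recognized from the lattice points of certain polytopes. Two such polytopes, $\Gamma$ and $\Omega$, are built from the stable set polytopes of a pair of graphs. Ohsugi and Hibi \cite{OH} proved that both graphs are perfect if and only if $\Gamma$ is reflexive. Hibi and Tsuchiya \cite{HT} proved that both are perfect if and only if $\Omega$ has the integer decomposition property.

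The proof in \cite{HT} rests on substantial tools. For perfect graphs, it constructs a squarefree initial ideal of the toric ideal of $\Omega$, starting from the compressedness of the stable set polytopes \cite{compressed}, and applies a criterion from \cite{HMOS}. For imperfect graphs, it finds an odd hole or an odd antihole by the strong perfect graph theorem \cite{CRST} and treats the two cases separately. The later papers \cite{HT2,HOT} use the strong perfect graph theorem in the same way for related polytopes. The other work closest to ours is the following.
\begin{itemize}
\item Hansen \cite{Hansen} found the facets of $\Omega$ for two equal perfect graphs. Chappell, Friedl and Sanyal \cite{CFS} found them for any two anti-blocking polytopes, along with a canonical subdivision. Their unimodular triangulations refer to a different, affine lattice, which omits the origin.
\item Kohl, Olsen and Sanyal \cite{KOS} characterized reflexive locally anti-blocking polytopes by means of compressed polytopes. Mori, Motomura, Ohsugi and Tsuchiya \cite{MMOT} showed that the integer decomposition property of a locally anti-blocking lattice polytope can be tested orthant by orthant. These results apply to $\Gamma$, but $\Omega$ is not locally anti-blocking.
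\end{itemize}

The proof below uses no toric ideals and no triangulations, and it quotes no theorem on perfect graphs, not even the inequality description of their stable set polytopes. Its main point is that the strong perfect graph theorem can be replaced by the one-line identity \eqref{eq:double}. In the other direction, we write down the decomposition of a lattice point explicitly, and reflexivity follows from the same computation.

\section{Perfect graphs and the polytopes $\Gamma$ and $\Omega$}
Let $\Pc\subset\RR^N$ be a \emph{lattice polytope}, that is, the convex hull of finitely many points of $\ZZ^N$. It has the \emph{integer decomposition property} if, for all $n\ge1$, each lattice point of $n\Pc$ is a sum of $n$ lattice points of $\Pc$. It is \emph{reflexive} if $\zero$ is an interior point and
\[
\Pc^\vee=\{\ub\in\RR^N : \langle\ub,\zb\rangle\le1 \text{ for all } \zb\in\Pc\}
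\]
is a lattice polytope. The only outside fact we need is polar duality: for a polytope $\Pc$ with $\zero$ in its interior, $\Pc^\vee$ is a polytope, and $\Pc$ is defined by the inequalities $\langle\ub_i,\zb\rangle\le1$, $1\le i\le r$, if and only if $\Pc^\vee=\conv\{\zero,\ub_1,\dots,\ub_r\}$.

Let $G$ be a finite simple graph on $[d]=\{1,\dots,d\}$. A set of vertices is a \emph{clique} if its elements are pairwise adjacent, and is \emph{stable} if they are pairwise nonadjacent. The empty set is both. For $W\subset[d]$, let $\omega_G(W)$ be the largest size of a clique in $W$, and let $\chi_G(W)$ be the least number of stable sets partitioning $W$. Clearly $\chi_G(W)\ge\omega_G(W)$, and $G$ is \emph{perfect} if equality holds for all $W$. A set $W$ that is inclusion-minimal with $\chi_G(W)>\omega_G(W)$ is called \emph{minimally imperfect}.

Put $\rho(W)=\sum_{i\in W}\eb_i$, where $\eb_1,\dots,\eb_d$ is the standard basis of $\RR^d$. If $S$ is stable, we call $\rho(S)$ a \emph{stable vector} of $G$. Since $\zero$ is a stable vector, $\chi_G(W)\le k$ means that $\rho(W)$ is a sum of $k$ stable vectors. The \emph{stable set polytope} $\Qc_G$ is the convex hull of the stable vectors. It lies in $[0,1]^d$, so it has no other lattice points.

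For graphs $G_1$ and $G_2$ on $[d]$, set
\begin{align*}
\Gamma=\Gamma(\Qc_{G_1},\Qc_{G_2})&=\conv\bigl(\Qc_{G_1}\cup(-\Qc_{G_2})\bigr)\subset\RR^d,\\
\Omega=\Omega(\Qc_{G_1},\Qc_{G_2})&=\conv\bigl((\Qc_{G_1}\times\{1\})\cup((-\Qc_{G_2})\times\{-1\})\bigr)\subset\RR^{d+1}.
\end{align*}
Both contain the origin. Exchanging the two graphs replaces them by $-\Gamma$ and $-\Omega$. When $G_1=G_2$, the polytope $\Omega$ is the \emph{Hansen polytope} of this graph.

\begin{Theorem}\label{main}
Let $G_1$ and $G_2$ be any two finite simple graphs on $[d]$.
\begin{enumerate}
\item[{\rm(a)}] {\rm(Ohsugi--Hibi \cite{OH})} These three statements are equivalent:
\begin{itemize}
\item[{\rm(i)}] $\Gamma$ is reflexive;
\item[{\rm(ii)}] $\Gamma$ is reflexive and has the integer decomposition property;
\item[{\rm(iii)}] $G_1$ and $G_2$ are perfect.
\end{itemize}
\item[{\rm(b)}] {\rm(Hibi--Tsuchiya \cite{HT})} These three statements are equivalent:
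\begin{itemize}
\item[{\rm(i)}] $\Omega$ has the integer decomposition property;
\item[{\rm(ii)}] $\Omega$ is reflexive and has the integer decomposition property;
\item[{\rm(iii)}] $G_1$ and $G_2$ are perfect.
\end{itemize}
\end{enumerate}
\end{Theorem}

Part (b) is the main result of \cite{HT}, where part (a) is quoted. We prove both in Section~\ref{sec:color}. The Gr\"obner basis method also produces regular unimodular triangulations. These are not part of the statement, and we do not construct them.

The second theorem of \cite{HT} concerns lattice point counts. The \emph{Ehrhart series} of an $N$-dimensional lattice polytope $\Pc\subset\RR^N$ is $\sum_{n\ge0}|n\Pc\cap\ZZ^N|\,\lambda^n$. Its product with $(1-\lambda)^{N+1}$ is the \emph{Ehrhart $\delta$-polynomial} $\delta(\Pc,\lambda)$, and $\vol(\Pc)=\delta(\Pc,1)$ is the normalized volume. The \emph{suspension} $\widehat G$ arises from $G$ by adding a vertex $d+1$ adjacent to all the others. Write $\widehat\Gamma=\Gamma(\Qc_{\widehat{G_1}},\Qc_{\widehat{G_2}})$.

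\begin{Theorem}[Hibi--Tsuchiya \cite{HT}]\label{delta}
If $G_1$ and $G_2$ are perfect, then
\[
\delta(\Omega,\lambda)=\delta(\widehat\Gamma,\lambda)=(1+\lambda)\,\delta(\Gamma,\lambda),
\]
and hence $\vol(\Omega)=\vol(\widehat\Gamma)=2\vol(\Gamma)$.
\end{Theorem}

Section~\ref{sec:delta} derives this by counting integers in an interval.

\section{Weighted colorings}\label{sec:color}
We prepare for Theorem~\ref{main} with three short lemmas. For $\xb\in\RR^d$ and $C\subset[d]$, put $\xb(C)=\sum_{i\in C}x_i$ and
\[
\omega_G(\xb)=\max\{\xb(C) : C\text{ is a clique of }G\}\ \ge0,
\]
so that $\omega_G(\rho(W))=\omega_G(W)$. Write $\xb=\xb^+-\xb^-$, where $x_i^{\pm}=\max\{\pm x_i,0\}$. Subsets of cliques are cliques, so $\omega_G(\xb)=\omega_G(\xb^+)$ and $\omega_G(-\xb)=\omega_G(\xb^-)$. We use throughout that a clique and a stable set of the same graph share at most one vertex.

The first lemma is Lov\'asz's replication lemma \cite{Lovasz} in weighted form. We include the classical induction (compare \cite[Chapter~9]{GLS}).

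\begin{Lemma}\label{perfect}
Let $G$ be perfect, let $\xb\in\ZZ_{\ge0}^d$, and let $k\ge\omega_G(\xb)$ be an integer. Then $\xb$ is a sum of $k$ stable vectors of $G$.
\end{Lemma}

\begin{proof}
We use induction on $x_1+\dots+x_d$. For a $(0,1)$-vector, the claim is the definition of a perfect graph. Otherwise choose $v$ with $x_v\ge2$. By induction, $\xb-\eb_v=\rho(S_1)+\dots+\rho(S_k)$ with all $S_i$ stable, and we may assume $v\in S_1$. Consider
\[
\yb=\xb-\rho(S_1)=\eb_v+\rho(S_2)+\dots+\rho(S_k).
\]
Every clique $C$ satisfies $\yb(C)\le k-1$, by the first expression if $v\in C$ and by the second if $v\notin C$. By induction, $\yb$ is a sum of $k-1$ stable vectors. Now add $\rho(S_1)$.
\end{proof}

The second lemma takes the place of the strong perfect graph theorem. Its stable sets are chosen as in Gasparian's proof of the weak perfect graph theorem \cite{Gasparian}, except that we start from a stable pair instead of a maximum stable set.

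\begin{Lemma}\label{imperfect}
Let $W$ be minimally imperfect in $G$, and let $k=\omega_G(W)$. Then $2\rho(W)$ is a sum of $2k+1$ stable vectors of $G$.
\end{Lemma}

\begin{proof}
Since $\chi_G(W)>\omega_G(W)$, the set $W$ is not a clique. Choose distinct nonadjacent $u,v\in W$. Then
\begin{equation}\label{eq:double}
2\rho(W)=\rho(W\setminus\{u\})+\rho(W\setminus\{v\})+\rho(\{u,v\}).
\end{equation}
By minimality, each of the first two terms is a sum of $k$ stable vectors. The third is a stable vector.
\end{proof}

The third lemma is a routine observation that lets us check both properties in (ii) at once.

\begin{Lemma}\label{criterion}
Let $\Rc\subset\RR^N$ be defined by finitely many inequalities $\langle\ub_i,\zb\rangle\le1$ with $\ub_i\in\ZZ^N$, and let $\Pc\subset\Rc$ be a lattice polytope. Suppose that, for all $n\ge1$, each lattice point of $n\Rc$ is a sum of $n$ lattice points of $\Pc$. Then $\Pc=\Rc$, and $\Pc$ is reflexive and has the integer decomposition property.
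\end{Lemma}

\begin{proof}
If $\zb\in\Rc$ is rational, choose $n\ge1$ with $n\zb\in\ZZ^N$. By hypothesis $\zb$ is an average of $n$ points of $\Pc$, so $\zb\in\Pc$. The convex set $\Rc$ has $\zero$ in its interior, so its rational points are dense in it. Hence $\Pc=\Rc$. The hypothesis is now the integer decomposition property, and $\Pc^\vee$ is the convex hull of $\zero$ and the $\ub_i$.
\end{proof}

We can now prove the theorem. In both parts, (ii)$\,\Rightarrow\,$(i) is trivial, and in (i)$\,\Rightarrow\,$(iii) it suffices by symmetry to treat $G_1$. We call $h$ the \emph{height} of a point $(\xb,h)\in\RR^d\times\RR$.

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(b)}]
(i)$\,\Rightarrow\,$(iii). Suppose that $G_1$ has a minimally imperfect set $W$, and let $k=\omega_{G_1}(W)$. Lemma~\ref{imperfect} gives stable sets $S_i$ of $G_1$ with
\[
2\,(\rho(W),k)=\sum_{i=1}^{2k+1}(\rho(S_i),1)+(\zero,-1).
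\]
The right side is a sum of $2k+2$ points of $\Omega$, so $(\rho(W),k)\in(k+1)\Omega$. By (i), this point is a sum of $k+1$ lattice points of $\Omega$. Their heights are at most $1$ and add up to $k$, so $k$ of them have height $1$ and one has height $0$. The latter is $(\frac12(\pb-\qb),0)$ for some $\pb,\qb\in[0,1]^d$, so it is the origin. The others lie in $\Qc_{G_1}\times\{1\}$. Thus $\rho(W)$ is a sum of $k$ stable vectors of $G_1$, contradicting $\chi_{G_1}(W)>k$.

(iii)$\,\Rightarrow\,$(ii). Let $\Rc\subset\RR^{d+1}$ be defined by
\begin{equation}\label{eq:Omega}
2\,\xb(C)-h\le1,\qquad -2\,\xb(D)+h\le1,
\end{equation}
where $C$ runs over the cliques of $G_1$ and $D$ over those of $G_2$. These inequalities hold at $(\rho(S),1)$ for $S$ stable in $G_1$, and at $(-\rho(T),-1)$ for $T$ stable in $G_2$. So $\Omega\subset\Rc$. Given a lattice point $(\xb,h)$ of $n\Rc$, put
\[
a=\Bigl\lfloor\frac{n+h}{2}\Bigr\rfloor,\qquad b=\Bigl\lfloor\frac{n-h}{2}\Bigr\rfloor.
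\]
Then $a-b=h$ and $a+b\in\{n-1,n\}$. The inequalities of $n\Rc$ say that $\omega_{G_1}(\xb^+)\le a$ and $\omega_{G_2}(\xb^-)\le b$. Applying Lemma~\ref{perfect} to $\xb^+$ and $\xb^-$, we obtain
\[
(\xb,h)=\sum_{i=1}^{a}(\rho(S_i),1)+\sum_{j=1}^{b}(-\rho(T_j),-1)
\]
with $S_i$ stable in $G_1$ and $T_j$ stable in $G_2$. After adding the origin if $a+b=n-1$, this is a sum of $n$ lattice points of $\Omega$. Lemma~\ref{criterion} gives (ii), and shows that \eqref{eq:Omega} defines $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(a)}]
(i)$\,\Rightarrow\,$(iii). Suppose again that $W$ is minimally imperfect in $G_1$, and let $k=\omega_{G_1}(W)\ge1$. By Lemma~\ref{imperfect}, each vertex $\ub$ of $\Gamma^\vee$ satisfies $\langle\ub,\rho(W)\rangle\le k+\frac12$. By (i) the left side is an integer, so it is at most $k$. Hence $\rho(W)/k\in\Gamma$.

Write $\rho(W)/k$ as a convex combination of vertices of $\Gamma$, and let $\pb$ be a vertex with positive coefficient. If $C\subset W$ is a clique of $G_1$ of size $k$, then $\xb(C)\le1$ holds on $\Gamma$, with equality at $\rho(W)/k$. Therefore $\pb(C)=1$. At least one such clique exists, so $\pb=\rho(S)$ for a stable set $S$ of $G_1$ that meets all of them. By minimality, $\chi_{G_1}(W\setminus S)=\omega_{G_1}(W\setminus S)\le k-1$. Thus $\chi_{G_1}(W)\le k$, a contradiction.

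(iii)$\,\Rightarrow\,$(ii). Let $\Rc\subset\RR^d$ be defined by
\begin{equation}\label{eq:Gamma}
\xb(C)-\xb(D)\le1,
\end{equation}
with $C$ and $D$ as in \eqref{eq:Omega}. The vertices of $\Gamma$ satisfy these inequalities. A lattice point $\xb$ of $n\Rc$ has $\omega_{G_1}(\xb^+)+\omega_{G_2}(\xb^-)\le n$. Put $a=\omega_{G_1}(\xb^+)$. By Lemma~\ref{perfect}, $\xb^+$ is a sum of $a$ stable vectors of $G_1$, and $\xb^-$ is a sum of $n-a$ stable vectors of $G_2$. So $\xb$ is a sum of $n$ lattice points of $\Gamma$. Lemma~\ref{criterion} gives (ii), and shows that \eqref{eq:Gamma} defines $\Gamma$.
\end{proof}

\section{Ehrhart $\delta$-polynomials}\label{sec:delta}
The inequalities \eqref{eq:Omega} and \eqref{eq:Gamma} let us count the lattice points of $n\Omega$ and $n\widehat\Gamma$ lying over each point of $\ZZ^d$.

\begin{proof}[Proof of Theorem~\ref{delta}]
For $\xb\in\ZZ^d$, put $a=\omega_{G_1}(\xb)$, $b=\omega_{G_2}(-\xb)$ and $m(\xb)=a+b$. The suspensions are perfect, because adding $d+1$ to a subset of $[d]$ raises both $\chi$ and $\omega$ by one. Moreover,
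\[
\omega_{\widehat{G_1}}(\xb,h)=a+\max\{h,0\},\qquad
\omega_{\widehat{G_2}}(-\xb,-h)=b+\max\{-h,0\}.
\]
Hence \eqref{eq:Gamma} and \eqref{eq:Omega} give, for all $n\ge0$,
\begin{align*}
\xb\in n\Gamma&\iff 0\le n-m(\xb),\\
(\xb,h)\in n\widehat\Gamma&\iff |h|\le n-m(\xb),\\
(\xb,h)\in n\Omega&\iff |h-a+b|\le n-m(\xb),
\end{align*}
where the last condition is a rewriting of $2a-n\le h\le n-2b$. So $n\widehat\Gamma$ and $n\Omega$ each have $2(n-m(\xb))+1$ lattice points over $\xb$ if $n\ge m(\xb)$, and none otherwise.

Let $F(\lambda)=\sum_{\xb\in\ZZ^d}\lambda^{m(\xb)}$. The Ehrhart series of $\Gamma$ is $F(\lambda)/(1-\lambda)$, and those of $\widehat\Gamma$ and $\Omega$ are both
\[
F(\lambda)\sum_{j\ge0}(2j+1)\lambda^j=\frac{(1+\lambda)F(\lambda)}{(1-\lambda)^2}.
\]
Multiplying by $(1-\lambda)^{d+1}$ and $(1-\lambda)^{d+2}$, respectively, gives the identity of $\delta$-polynomials. Setting $\lambda=1$ gives the volumes.
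\end{proof}

\section{Examples}
We illustrate the two directions of Theorem~\ref{main}\,(b). The first example also shows how our argument relates to the one in \cite{HT}.

\begin{Example}
Let $G_1$ be the cycle with vertices $1,2,3,4,5$ in this order. Then $W=[5]$ is minimally imperfect and $k=2$. For $u=1$ and $v=3$, the three terms of \eqref{eq:double} give the stable sets
\[
\{2,4\},\ \{3,5\};\qquad\{1,4\},\ \{2,5\};\qquad\{1,3\}.
\]
For every $G_2$, the point $(1,1,1,1,1,2)$ lies in $3\Omega$ but is not a sum of three lattice points of $\Omega$.

In general, $k=2$ for an odd hole and $k=\ell$ for an odd antihole on $2\ell+1$ vertices. In these two cases $(\rho(W),k)$ is exactly the point used in \cite{HT}, where its membership in $(k+1)\Omega$ is verified by listing stable sets. The identity \eqref{eq:double} verifies it without knowing which graph $W$ induces, so no classification of minimally imperfect graphs is needed.
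\end{Example}

\begin{Example}
Let $G_1$ be the path with edges $\{1,2\}$ and $\{2,3\}$, and let $G_2$ be the triangle. For $\xb=(2,1,-1)$ we have $\omega_{G_1}(\xb^+)=3$ and $\omega_{G_2}(\xb^-)=1$. By \eqref{eq:Omega}, the least $n$ with $(\xb,1)\in n\Omega$ is $\max\{2\cdot3-1,\,2\cdot1+1\}=5$. The proof of Theorem~\ref{main}\,(b) takes $a=3$ and $b=2$ and gives
\[
(2,1,-1,1)=2\,(1,0,0,1)+(0,1,0,1)+(0,0,-1,-1)+(0,0,0,-1).
\]
\end{Example}

\end{document}
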